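# Renormalisation of state-dependent Cannings processes on Euclidean lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The renormalisation theory of spatial Cannings processes with resampling on all scales has relied on hierarchical geometry and on a coalescent dual. We develop it on $\mathbb Z^d$, $d\ge2$, for resampling that depends on the state. No mean-field limit is taken.

We first give a necessary and sufficient condition for clustering. It involves the rates of the events, but not the way resampling depends on the state. We then identify how clusters form. In the plane, block averages converge across scales to a diffusion whose coefficient solves $\frac12W:\nabla^2W+\gamma W+\ell G=0$, where $G$ is the covariance of a block resampling event. We prove this for two types with arbitrary state dependence, and for any finite number of types with weak state dependence. The Fisher-Wright diffusion is thus one member of an infinite-dimensional family of universality classes. For $d\ge3$, the limit at the clustering threshold is a jump process, unless the impact of large events vanishes.

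## 1. Introduction and main results

### 1.1. Outline

Section 1.2 describes the problem and earlier work, and Section 1.3 defines the process. Section 1.4 states the three main theorems, which are discussed in Section 1.5. The proofs occupy Sections 2–6.

### 1.2. Background

#### 1.2.1. Population dynamics

Greven, den Hollander, Kliem and Klimovsky [GHKK14] studied populations on the hierarchical group in which blocks of every size undergo Cannings resampling. They found a criterion for clustering that balances migration against resampling, and they classified cluster formation in the hierarchical mean-field limit. Among the questions they left open are the following.

1. Is there a corresponding dichotomy on $\mathbb Z^d$?
2. How do clusters form when no mean-field limit is taken?
3. What becomes of the renormalisation when resampling depends on the state?

Greven and den Hollander [GH26] recently extended the theory to the continuum hierarchical group, and they describe the Euclidean programme as open. In Euclidean space, Barton, Etheridge and Véber [BEV10] analysed genealogies under large events on a torus. Berestycki, Etheridge and Véber [BEV13] obtained scaling limits for fixed and for power-law event radii. All these papers use coalescent duality, which state dependence destroys. We address the three questions together.

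#### 1.2.2. Renormalisation

For two types and single-colony resampling, the Fisher-Wright diffusion is the universal description of diffusive clustering. See Cox and Griffeath [CG86], Fleischmann and Greven [FG94], and, for state-dependent rates, [BCGH95, CFG96]. We will see that state-dependent block resampling changes this.

We use several ideas from earlier work.

- Swart [S00] proved clustering without duality by means of a covariance formula.
- Our fixed-point equation with $\ell=0$ appears in Fleischmann and Swart [FS06].
- Dunlap and Gu [DGu22] followed a heat-kernel martingale across logarithmic scales to analyse a nonlinear stochastic heat equation. See also [DGr23] and, for long-range noise, [DHL25, CD26]. These papers are the closest in spirit to Theorem 1.3. They work at weak coupling, whereas here the noise has fixed strength and the equation need not have a unique solution.
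- The limit set in Section 5.3 adapts the half-relaxed limits of Barles and Perthame [BP88].
- The perturbation argument in Section 5.5 is in the spirit of Dawson and March [DM95].

### 1.3. The Euclidean Cannings process

Fix $d\ge2$ and a finite set $E$ of types. Each colony $x\in\mathbb Z^d$ has a state in the simplex $S=\mathcal P(E)\subset\mathbb R^E$, whose vertices are $\mathbf e_e$, $e\in E$. Put
$$h(y)=1-|y|^2,\qquad Q(y)=\operatorname{diag}(y)-y\otimes y,\qquad A:A'=\sum_{e,f}A_{ef}A'_{ef}.$$
For two types we identify $y$ with its first coordinate and a covariance matrix with its first entry. Then $S=[0,1]$ and $Q(y)=y(1-y)$.

#### 1.3.1. Block resampling

Let $B_k=\{0,\dots,2^k-1\}^d$, and let $\mathcal B_k$ be the set of its translates. Write $\bar X(B)$ for the average of $X$ over $B$. We are given:

- rates $\lambda_k\ge0$, $k\ge1$, not all zero, with $\sum_k\lambda_k4^{-k}<\infty$;
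- impacts $\rho_k\in(0,1]$;
- a weakly continuous probability kernel $K$ on $S$ such that $K(y,\cdot)$ has mean $y$.

Let $G(y)$ be the covariance matrix of $K(y,\cdot)$, and let $g=\operatorname{tr}G$. Then $g\le h$. We assume that $g(y)>0$ whenever $h(y)>0$.

Each $B\in\mathcal B_k$ carries an independent Poisson clock of rate $\nu_k=\lambda_k\rho_k^{-1}2^{-k(d+2)}$. When it rings, a point $y'$ is drawn from $K(\bar X(B),\cdot)$, and every colony $x\in B$ jumps to $(1-\rho_k)X(x)+\rho_ky'$.

The main example is Cannings resampling with a state-dependent rate:
$$K(y,\cdot)=(1-q(y))\,\delta_y+q(y)\int\mathsf R(dr)\sum_{e\in E}y_e\,\delta_{(1-r)y+r\mathbf e_e}.\tag{1.1}$$
Here $q:S\to(0,1]$ is continuous and $\mathsf R$ is a probability measure on $(0,1]$. The choice $q\equiv1$, $\rho_k=1$ gives the reshuffling-resampling of [GHKK14]. The choice $q\equiv1$, $\mathsf R=\delta_1$ gives a lattice version of the spatial $\Lambda$-Fleming-Viot process of [BEV10].

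#### 1.3.2. Migration and local resampling

Fix $c>0$ and $\beta<\infty$. A *solution* is an adapted càdlàg $S^{\mathbb Z^d}$-valued process satisfying
$$X_t(x)=X_0(x)+\frac c2\int_0^t\Delta X_s(x)\,ds+M_t(x)+\sum_{k\ge1}\ \sum_{\substack{\text{events }(s,B,y')\\ s\le t,\ x\in B\in\mathcal B_k}}\rho_k\,(y'-X_{s-}(x)).\tag{1.2}$$
Here $\Delta$ is the nearest-neighbour Laplacian, and the clocks are Poisson with respect to the filtration $(\mathcal F_t)$. The $M(x)$ are square-integrable martingales such that:

- $d\langle M(x)\rangle_t=b_t(x)\,dt$ with $\operatorname{tr}b_t(x)\le\beta$;
- $[M_e(x),M_f(x')]=0$ for all $e,f$ and all $x\ne x'$;
- no $M(x)$ jumps at a block event.

This covers single-colony Fleming-Viot and Cannings resampling with any bounded state-dependent rates, as well as $M=0$. When these rates are continuous, solutions exist by the usual argument: restrict to a torus and to finitely many levels, and take a weak limit of the process together with its events. We never use uniqueness for (1.2).

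Some statements need the following condition.

**(I)** $X_0$ is stationary and ergodic under translations, with mean $\theta$.

#### 1.3.3. Effective coefficients

The resampling strength, the diffusivity and the time scale of level $k$ are
$$\mu_k=\rho_k\lambda_k,\qquad c_k=c+\frac16\sum_{j\ge1}\lambda_j(1-4^{-j})\min\{1,4^{k-j}\},\qquad T_k=\frac{4^k}{c_k}.\tag{1.3}$$
Both $c_k$ and $T_k$ are non-decreasing, and $T_k\to\infty$. The block averages are $Y_k(t,x)=\bar X_t(x+B_k)$ and $Y_k(t)=Y_k(t,0)$.

### 1.4. Main results

#### 1.4.1. The dichotomy

Put
$$\mathcal I=\sum_{j\ge1}\frac1{c_j}\sum_{k=1}^j2^{-(j-k)(d-2)}\mu_k .$$

**Theorem 1.1. [Clustering versus coexistence]**

(a) *If $\mathcal I=\infty$, then every solution satisfies $\lim_{t\to\infty}\mathbb E\,h(Y_k(t))=0$ for all $k\ge0$.*

(b) *If $\mathcal I<\infty$, then every solution with (I) satisfies $\lim_{k\to\infty}\limsup_{t\to\infty}\mathbb E|Y_k(t)-\theta|^2=0$.*

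For $d=2$ the criterion has exactly the form found in [GHKK14]. For $d\ge3$ it reads $\sum_k\mu_k/c_k=\infty$.

**Corollary 1.2. [Impact bounded below]** *If $d\ge3$ and $\inf_k\rho_k>0$, then clustering occurs if and only if $\sum_k\lambda_k=\infty$, that is, if and only if the displacement of a lineage has infinite variance.*

Both statements are proved in Section 3.

#### 1.4.2. Cluster formation in the plane

In each regime below we specify numbers $m_k\to0$ with $\sum_km_k=\infty$. Set
$$m(k,n]=\sum_{k<i\le n}m_i,\qquad k(n,u)=\max\{k\le n: m(k,n]\ge u\}.$$
The *cluster profile* at time $t$ is the process
$$\big(Y_{k(n,u)}(t)\big)_{u>0},\qquad\text{where } T_n\le t<T_{n+1}.$$
It records the type frequencies in nested blocks, from large to small. Convergence of the profile always refers to finite-dimensional distributions as $t\to\infty$.

For $d=2$, put $\hat c_k=2\pi c_k/\log2$ and assume the following.

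**(R)** The sequences $(c_k)$ and $(\mu_k)$ are regularly varying, $(c_k)$ has index $a$, and $L=\lim_k k^2\mu_k/\hat c_k\in[0,\infty]$ exists. If $L=0$, then $a<1$.

Define
$$(m_k,\gamma,\ell)=\begin{cases}(1/k,\ 1-a,\ L),&L<\infty,\\ (\sqrt{\mu_k/\hat c_k},\ 0,\ 1),&L=\infty.\end{cases}$$
The *fixed-point equation* for a matrix-valued function $W$ on $S$ is
$$\tfrac12W:\nabla^2W+\gamma W+\ell G=0,\tag{1.4}$$
where $W:\nabla^2$ acts on each entry. For a power series $F=\sum_{\mathbf n}F_{\mathbf n}y^{\mathbf n}$ on $\mathbb R^E$, put $\|F\|=\sum_{\mathbf n}|F_{\mathbf n}|2^{|\mathbf n|}$.

**Theorem 1.3. [Planar renormalisation]** *Let $d=2$ and assume (R) and (I). In each of the following cases, the cluster profile of every solution converges to the diffusion with generator $\frac12W:\nabla^2$ started at $\theta$.*

(a) **[Two types]** *$|E|=2$ and $K$ is arbitrary. Here $W$ is the unique solution of (1.4) in $C[0,1]\cap C^2(0,1)$ that is positive on $(0,1)$ and vanishes at $0$ and $1$.*

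(b) **[Many types]** *$L>0$, and $G$ is given on $S$ by a power series with $\|G-q_0Q\|\le\varepsilon_0$. Here $q_0>0$ is arbitrary and $\varepsilon_0>0$ depends on $q_0,\gamma,\ell,|E|$. The function $W$ is the analytic solution of (1.4) near $RQ$ constructed in Section 5.5, where*
$$R=\tfrac12\Big(\gamma+\sqrt{\gamma^2+4\ell q_0}\Big).\tag{1.5}$$
*If $G=q_0Q$, then $W=RQ$.*

We prove this in Section 5.

If $L<\infty$, then $u$ corresponds to blocks of side $t^{e^{-u}/2+o(1)}$, so clustering is diffusive. If $L=\infty$, then the whole profile lives on sides $t^{1/2+o(1)}$, so clustering is fast. For instance, $\rho_k=1$ and $\lambda_k=k^{-p}$ give $L=0$, $0<L<\infty$ and $L=\infty$ for $p>2$, $p=2$ and $p<2$, respectively.

**Heuristics.** Let $\mathsf w_k(y)$ be the total resampling covariance produced at levels up to $k$ in a region of density $y$. Going down one level perturbs the density with covariance $\mathsf w_k/\hat c_k$. Hence
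$$\mathsf w_{k+1}-\mathsf w_k\approx\frac1{2\hat c_k}\,\mathsf w_k:\nabla^2\mathsf w_k+\mu_kG .$$
Inserting $\mathsf w_k=\hat c_km_kW$ gives (1.4). The difficulty is that, on the lattice, the covariance is not known to be a function of the density.

#### 1.4.3. Cluster formation in higher dimensions

For $d\ge3$, put $m_k=\mu_k/c_k$. We consider the threshold regime, in which

**(S)** $c_{k+1}/c_k\to1$.

Let $\omega(\sigma,z)$ be the probability that standard Brownian motion on $\mathbb R^d$ lies in $z+[0,1]^d$ at time $\sigma$. Let $\Lambda_d$ be the image under $\omega$ of the measure $\omega(\sigma,z)^2\,d\sigma\,dz$. It is finite because $d\ge3$. For $\rho\in(0,1]$ and polynomials $f$, define
$$\mathcal Lf(y)=\int_0^1\Lambda_d(d\omega)\int K(y,dy')\,\frac{f(y+\rho\omega(y'-y))-f(y)}{(\rho\omega)^2}.\tag{1.6}$$
For $\rho=0$, put $\mathcal Lf=\frac12\Lambda_d([0,1])\,G:\nabla^2f$.

**Theorem 1.4. [Renormalisation for $d\ge3$]** *Assume (S), (I), $\sum_km_k=\infty$ and $\rho_k\to\rho$. For every solution, each sequence $t\to\infty$ has a subsequence along which the cluster profile converges to a solution of the martingale problem for $(\mathcal L,\delta_\theta)$. For the kernels (1.1) this martingale problem is well posed, so the profile converges.*

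We prove this in Section 6.

### 1.5. Discussion

**Summary.** The dichotomy is insensitive to state dependence, but cluster formation is not.

- Single-colony resampling leaves no trace in any of the limits.
- For $G=q_0Q$ and $a<1$, formula (1.5) is the exponent $M^*(1-a)$ of [GHKK14], with $L$ replaced by $q_0L$. Their mean-field exponent is therefore exact in the plane.
- For two types and $L>0$, equation (1.4) recovers $G$ from $W$. Different functions $G$ thus give different limits, and the limit is Fisher-Wright only when $G$ is a multiple of $Q$. For example, $L=\infty$ and $G(y)=\frac18\sin^2\pi y$ give $W(y)=\frac1{2\pi}\sin\pi y$.
- In the plane only the covariance of $K$ survives. For $d\ge3$ and $\rho>0$ the jumps survive as well. The corresponding hierarchical regime in [GHKK14] is stated with a Fleming-Viot limit.

**Open problems.** We do not treat strong state dependence with three or more types in the plane. For exponentially growing $c_k$ we prove only the dichotomy, and we do not construct a continuum limit. We also do not prove that (1.6) is well posed for every kernel $K$.

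**Outline of the proofs.** Section 2 gives random walk estimates and a variance formula, from which Section 3 derives the dichotomy. Section 4 reduces the scaling limits to two estimates. These are verified in Section 5 for $d=2$ and in Section 6 for $d\ge3$.

## 2. The random walk and the variance formula

Constants $C$ may depend on the parameters of the model, but not on the solution.

### 2.1. The random walk

The mean of (1.2) evolves under a symmetric random walk, with kernel $p_s$ and semigroup $P_s$. Its symbol on $[-\pi,\pi]^d$ is
$$\psi(\xi)=c\sum_{i=1}^d(1-\cos\xi_i)+\sum_k\lambda_k4^{-k}(1-\chi_k(\xi)),\qquad \chi_k(\xi)=\prod_{i=1}^d\prod_{l=0}^{k-1}\cos^2(2^{l-1}\xi_i).$$
Here $\chi_k$ is the squared modulus of the Fourier transform of the uniform law on $B_k$. Since $1-\chi_k(\xi)\asymp\min\{1,4^k|\xi|^2\}$, we have
$$\psi(\xi)\asymp1/T_j\qquad\text{for }2^{-j-1}\pi\le|\xi|_\infty\le2^{-j}\pi .\tag{2.1}$$

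**Lemma 2.1. [Heat kernel]** *Assume (S).*

(a) *$\lambda_k/c_k\to0$. For $i\le j$, we have $c_j/c_i\le C(4/3)^{j-i}$ and $T_i/T_j\le C3^{i-j}$.*

(b) *For $s\ge T_j$,*
$$\|p_s\|_2^2\le\|p_s\|_\infty\le C2^{-jd},\qquad\|\nabla p_s\|_2^2\le C2^{-j(d+2)},\qquad\|\partial_sp_s\|_2^2\le Cs^{-2}2^{-jd}.$$

(c) *$\sum_xp_s(x)\min\{1,4^{-j}|x|^2\}\le Cs/T_j$ for all $s$ and $j$.*

(d) *As $k\to\infty$, $2^{kd}p_{\sigma T_k}(\lfloor2^kz\rfloor)$ converges to the standard heat kernel at $(\sigma,z)$. The convergence holds in $L^\infty(dz)$ and in $L^1(dz)$, locally uniformly in $\sigma>0$.*

*Proof.* For fixed $r\ge1$, (1.3) and (S) give
$$\sum_{j>k-r}\lambda_j\min\{1,4^{k-j}\}\le C(c_{k+1}-c_{k-r})=o(c_k).$$
Together with (S), this proves (a). It also shows that the levels $j>k-r$ contribute $o(1)$ to $T_k\psi(2^{-k}\xi)$. For $j\le k-r$ use
$$1-\chi_j(\xi)=\tfrac1{12}(4^j-1)|\xi|^2\big(1+O(4^j|\xi|^2)\big).$$
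Letting $k\to\infty$ and then $r\to\infty$, we get $T_k\psi(2^{-k}\xi)\to|\xi|^2/2$ locally uniformly.

By (2.1) and (a), $T_k\psi(2^{-k}\xi)\ge|\xi|/C$ for $1\le|\xi|_\infty\le2^k\pi$. Fourier inversion and Scheffé's lemma now give (b) and (d). For (c), use $\min\{1,|z|^2\}\le C\int_{[-1,1]^d}(1-\cos z\cdot\xi)\,d\xi$, the bound $1-e^{-s\psi}\le s\psi$, and (2.1). ∎

By (d), uniformly over configurations $X$,
$$P_tX(x)=P_{T_n}X(0)+o(1)\qquad\text{if }|t-T_n|=o(T_n)\text{ and }|x|=o(2^n).\tag{2.2}$$

### 2.2. The variance formula

For a probability vector $\phi$ on $\mathbb Z^d$, write $X(\phi)=\sum_x\phi(x)X(x)$. An event in $B\in\mathcal B_k$ changes $X(\phi)$ by
$$\rho_k\Big[\phi(B)\big(y'-\bar X(B)\big)-D_B\Big],\qquad D_B=\sum_{x\in B}\phi(x)\big(X(x)-\bar X(B)\big).$$
The generator of the walk is bounded, so Itô's formula applies and gives the following.

**Lemma 2.2. [Variance formula]** *The process $r\mapsto X_r(P_{t-r}\phi)$ is a martingale on $[0,t]$. Its predictable covariation is $\mathcal V_r(P_{t-r}\phi)\,dr$, where*
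$$\mathcal V_r(\phi)=\sum_x\phi(x)^2b_r(x)+\sum_k\mu_k2^{-k(d+2)}\sum_{B\in\mathcal B_k}\Big[\phi(B)^2G(\bar X_r(B))+D_B\otimes D_B\Big].\tag{2.3}$$

The squared length of the jump is at most $2\rho_k^2\phi(B)^2$. Hence
$$\operatorname{tr}\mathcal V_r(\phi)\le\beta\|\phi\|_2^2+2\sum_k\mu_k\Gamma_k(\phi),\tag{2.4}$$
where
$$\Gamma_k(\phi)=2^{-k(d+2)}\sum_{B\in\mathcal B_k}\phi(B)^2=2^{k(d-2)}\int\chi_k|\hat\phi|^2\frac{d\xi}{(2\pi)^d}\le\min\{4^{-k},\,2^{k(d-2)}\|\phi\|_2^2\}.\tag{2.5}$$
We will follow the martingale
$$Z_s(t,x)=P_sX_{t-s}(x)=\mathbb E[X_t(x)\mid\mathcal F_{t-s}]$$
as $s$ decreases.

## 3. Proof of the dichotomy

Split the Fourier integral into the shells of (2.1). On $|\xi|_\infty\le2^{-k}\pi$ we have $\chi_k\asymp1$. On the complement we use $\psi\ge1/(CT_k)$ and $\int\chi_k=(2\pi)^d2^{-kd}$. This gives
$$\int_0^\infty\sum_k\mu_k\Gamma_k(p_s)\,ds=\sum_k\mu_k2^{k(d-2)}\int\frac{\chi_k}{2\psi}\frac{d\xi}{(2\pi)^d}\asymp\mathcal I.\tag{3.1}$$

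### 3.1. Coexistence

Let $\mathcal I<\infty$. Since some $\mu_k$ is positive, $\int1/\psi<\infty$. By (2.4) and (2.5),
$$\mathbb E\big|Y_k(t)-\mathbb E[Y_k(t)\mid\mathcal F_0]\big|^2\le\int\frac{\chi_k}{2\psi}\Big(\beta+2\sum_j\mu_j2^{j(d-2)}\chi_j\Big)\frac{d\xi}{(2\pi)^d}.$$
The right side does not depend on $t$. It tends to $0$ as $k\to\infty$, by dominated convergence.

Under (I), the spectral measure of $X_0-\theta$ has no atom at $0$. Hence
$$P_tX_0(x)\to\theta\quad\text{in }L^2.\tag{3.2}$$
This proves Theorem 1.1(b).

### 3.2. Clustering

Let $\mathcal I=\infty$, and put $H_t(x,x')=\mathbb E[1-X_t(x)\cdot X_t(x')]$. This is the probability that individuals drawn independently from $x$ and $x'$ differ in type, so it satisfies the triangle inequality. Also, $\mathbb E\,h(\bar X_t(B))$ is the average $\bar H_t(B)$ of $H_t$ over $B\times B$.

**Step 1: reduction to a linear problem.** By (1.2),
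$$\partial_tH_t(x,x')=\mathcal GH_t(x,x')-1_{\{x=x'\}}\mathbb E\operatorname{tr}b_t(x)-\sum_k\nu_k\rho_k^2\sum_{\substack{B\in\mathcal B_k\\ B\ni x,x'}}\mathbb E\,g(\bar X_t(B)).\tag{3.3}$$
Here $\mathcal G$ is the bounded generator of two lineages. They migrate independently. At an event in $B\in\mathcal B_k$, each lineage in $B$ independently moves to a uniform site of $B$ with probability $\rho_k$.

Fix $\eta>0$. By compactness, $g\ge\kappa(h-\eta)$ for some $\kappa\in(0,1]$. Let $\mathcal G^\kappa$ be the generator obtained by killing the pair with probability $\kappa$ whenever both lineages move in the same event. Then (3.3) gives $\partial_t(H_t-\eta)\le\mathcal G^\kappa(H_t-\eta)$. Therefore
$$H_t\le\eta+\mathsf s_t,\qquad\text{where }\mathsf s_t=e^{t\mathcal G^\kappa}1\downarrow\mathsf s_\infty .$$
It remains to show that $\mathsf s_\infty=0$.

**Step 2: the linear problem.** Take an auxiliary solution with $M=0$ and with the kernel (1.1) for $q\equiv\kappa$, $\mathsf R=\delta_1$. Start it from a constant $y$ with $h(y)>0$. For this solution $g=\kappa h$, so (3.3) gives $H_t=h(y)\mathsf s_t$.

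By concavity of $h$ and translation invariance of $\mathsf s_t$, every block $B$ of level $k\ge1$ satisfies
$$\mathbb E\,g(\bar X_t(B))\ge\kappa h(y)\,\bar{\mathsf s}_\infty(B_1).$$
Lemma 2.2 then yields
$$h(y)\ge\operatorname{Var}X_t(0)\ge\kappa h(y)\,\bar{\mathsf s}_\infty(B_1)\int_0^t\sum_k\mu_k\Gamma_k(p_s)\,ds,$$
where $\operatorname{Var}$ denotes the trace of the covariance. By (3.1), $\bar{\mathsf s}_\infty(B_1)=0$. The triangle inequality gives $\mathsf s_\infty=0$ everywhere, which proves Theorem 1.1(a). ∎

*Proof of Corollary 1.2.* We must show that $\sum_k\lambda_k/c_k$ and $\sum_k\lambda_k$ converge together. One direction follows from $c_k\ge c$. Suppose that the first sum converges. Since $T_j$ is non-decreasing,
$$\sum_{j>k}\lambda_j4^{k-j}\le c_k\sum_{j>k}\lambda_j/c_j=o(c_k).$$
Hence $c_k\le C(1+\sum_{j\le k}\lambda_j)$, and the Abel-Dini theorem gives $\sum_k\lambda_k<\infty$. ∎

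## 4. From one renormalisation step to the scaling limit

Call a solution *standard* if $\mathcal F_0$ is trivial. We realise solutions on a Polish path space, so that regular conditional probabilities exist. Conditioning on $\mathcal F_r$ and shifting in space and time then produces a standard solution. We call this *restarting*.

All error terms below are uniform over standard solutions with the given $c,(\lambda_k),(\rho_k),K,\beta$. In particular, they are uniform in the initial configuration. For a standard solution, put
$$y_n=P_{T_n}X_0(0).$$
We write $\varepsilon(\delta)$ for any quantity bounded by a function of $\delta$ that tends to $0$ with $\delta$.

Assume (S), $m_k\to0$ and $\sum_km_k=\infty$. The two estimates we need are the following.

**(V) [Variance bound]** There is a constant $C$ such that, for each fixed $N$, as $j\to\infty$,
$$\operatorname{Var}X_t(\phi)\le C\,m(j,n]+o(1).$$
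This holds uniformly in $n\ge j$, in $t\le T_{n+1}$, and in probability vectors $\phi$ with $\|\phi\|_\infty\le N2^{-jd}$.

**(O) [One step]** For each polynomial $f$, if $n\to\infty$ and $m(k,n]\to\delta$, then
$$\mathbb Ef(Z_{T_k}(T_n,0))=f(y_n)+\delta\,\mathcal Lf(y_n)+\delta\varepsilon(\delta)+o(1).$$
Here $\mathcal L$ is an operator from polynomials to $C(S)$.

Estimate (V) applies both to $Y_j(t,x)$ and, by Lemma 2.1(b), to $Z_{T_j}(t,x)$.

**Lemma 4.1. [Block averages follow the martingale]** *Under (V), $\mathbb E|Y_j(t,x)-Z_{T_j}(t,x)|^2\to0$ as $j\to\infty$ and $t/T_j\to\infty$.*

*Proof.* Fix $r$ and restart at time $t-T_{j+r}$. By (V), both conditional variances tend to $0$ as $j\to\infty$. By Lemma 2.1(d), the difference of the conditional means is arbitrarily small when $r$ and $j$ are large. ∎

**Proposition 4.2. [Scaling limit]** *Assume (V), (O) and (I). Then every sequence $t\to\infty$ has a subsequence along which the cluster profile converges to a solution of the martingale problem for $(\mathcal L,\delta_\theta)$.*

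*Proof.* By Lemma 4.1 we may replace the profile by the martingale
$$\mathsf Z^t(u)=Z_{T_{k(n,u)}}(t,0),\qquad u\ge0.$$
By (V) and (3.2), $\mathsf Z^t(0)\to\theta$ in probability.

Restarting and (V) bound the conditional second moment of $\mathsf Z^t(u')-\mathsf Z^t(u)$, given the past at $u$, by $C(u'-u)+o(1)$. The bound is uniform for $u<u'$ in a compact interval. Hence $\mathsf Z^t$ is tight in Skorokhod space [EK86, Theorem 3.8.6]. Every limit point $\mathsf Z$ is continuous in $L^2$, so all finite-dimensional distributions converge along the subsequence.

Now restart at time $t-T_{k(n,u)}$ and apply (O). For every continuous function $F$ of finitely many values of $\mathsf Z$ up to $u$, with $|F|\le1$, we obtain
$$\mathbb E\Big[F\,\big(f(\mathsf Z(u+\delta))-f(\mathsf Z(u))-\delta\mathcal Lf(\mathsf Z(u))\big)\Big]=\delta\varepsilon(\delta).$$
Sum over a partition of mesh $\delta$ and let $\delta\downarrow0$. ∎

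## 5. Renormalisation in the plane

Assume (R), which implies (S), and put $w_k=\hat c_km_k$.

Since $\sum_{j\le k}\mu_j\le8c_k$, regular variation gives $k\mu_k\le Cc_k$. Hence, for large $k$,
$$k^{-1}\le m_k\le Ck^{-1/2}.$$
The definitions and the uniform convergence theorem for regularly varying sequences [BGT87] give
$$\mu_k=(\ell+o(1))\,w_km_k,\qquad \frac{w_k}{w_n}=e^{\gamma\,m(k,n]}(1+o(1))\quad\text{if }m(k,n]\text{ stays bounded}.\tag{5.1}$$
By Lemma 2.1(d),
$$v_i:=\int_{T_i}^{T_{i+1}}\|p_s\|_2^2\,ds\sim\frac{\log4}{4\pi c_i}=\frac{m_i}{w_i}.\tag{5.2}$$

Put $n^-=n-\lceil\log^2n\rceil$ and $n^{--}=(n^-)^-$. Then $m(n^{--},n]\to0$. Call a quantity *negligible* if it decays faster than every power of the level. The ratios $2^{n^--n}$ and $T_{n^-}/T_n$ are negligible.

### 5.1. The activity

For a standard solution, define the *activity up to level $i$* by
$$\alpha_i(r,x)=\mathbb E\Big[b_r(x)+\sum_{j\le i}\mu_jG(Y_j(r,x))\Big],$$
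and set it to $0$ for $r<0$. It is positive semidefinite and increasing in $i$. Its trace is at most $\beta+8c_i$, which grows only polynomially.

Let $V_i(t,x)$ be the contribution of $s\in[T_i,T_{i+1}]\cap[0,t]$ to the covariance of $X_t(x)$ in Lemma 2.2. Thus
$$\operatorname{Cov}Z_{T_k}(t,x)=\sum_{i\ge k}V_i(t,x).$$

**Lemma 5.1. [Variance of one level]** *For large $i$, uniformly in $t$ and $x$,*
$$V_i(t,x)=\int_{T_i}^{T_{i+1}}\sum_{x'}p_s(x')^2\,\alpha_i(t-s,x+x')\,ds+O(m_i^2).$$

*Proof.* Take $\phi=p_s$ in (2.3), with $s\in[T_i,T_{i+1}]$.

For $j\le i$ and $B=x'+B_j$, we have $2^{-4j}\phi(B)^2=\bar\phi(B)^2$, where $\bar\phi(B)$ is the average of $\phi$ over $B$. Replacing this by $\phi(x')^2$ costs at most
$$C\mu_j2^j\|\phi\|_2\|\nabla\phi\|_2\le C\mu_j2^{j-i}4^{-i}.$$
In $D_B$ we may subtract $\bar\phi(B)$ from $\phi$. By the Cauchy-Schwarz and Poincaré inequalities, the terms $D_B\otimes D_B$ of level $j$ contribute at most
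$$C\mu_j4^j\|\nabla\phi\|_2^2\le C\mu_j4^{j-i}4^{-i}.$$
By (2.5), a level $j>i$ contributes at most $2\mu_j4^{-j}$.

After integration over $s$, the total error is at most $Cc_i^{-1}\sum_j2^{-|i-j|}\mu_j\le C\mu_i/c_i\le Cm_i^2$. ∎

Let $\operatorname{Av}_jf(t,x)$ be the average of $f$ over $[t,t+T_j]\times(x+B_j)$. Define
$$\mathsf A_j=w_j^{-1}\operatorname{Av}_{j^-}\alpha_{j^-},\qquad A_n=\mathsf A_n(T_n,0),\qquad[\![f]\!]=\operatorname{Av}_{n^-}f(T_n,0).$$
In particular, $w_nA_n=[\![\alpha_{n^-}]\!]$. We use Lemma 5.1 in two ways.

**Averaging over a much larger box.** A shift of $f$ by $(s,x')$ changes $[\![f]\!]$ by at most
$$C\|f\|_\infty\big(s/T_{n^-}+\min\{1,2^{-n^-}|x'|\}\big).$$
By Lemma 2.1(b,c), it follows that for $i\le n^{--}$,
$$[\![V_i]\!]=v_i[\![\alpha_i]\!]+O(m_i^2)+\text{(negligible in $n$)}.\tag{5.3}$$

**Averaging over a much smaller box.** Put $j=i^-$. Replacing $\alpha_i$ by $\alpha_{j^-}$ in Lemma 5.1 costs $O(v_i\mu_i\log^2i)=o(m_i)$.

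Next replace $\alpha_{j^-}$ by $\operatorname{Av}_{j^-}\alpha_{j^-}$. This amounts to shifting the kernel $1_{[T_i,T_{i+1}]}(s)\,p_s(x')^2$ by at most $T_{j^-}$ in time and $2^{j^-}$ in each space direction. By Lemma 2.1(b), such a shift is negligible in $L^1$. Hence
$$V_i(t,x)=w_j\int_{T_i}^{T_{i+1}}\sum_{x'}p_s(x')^2\,\mathsf A_j(t-s,x+x')\,ds+o(m_i),\qquad j=i^-.\tag{5.4}$$
The times with $t-s<T_j$ contribute a negligible amount to (5.4).

### 5.2. A priori bounds

**Lemma 5.2. [Moment bounds]**

(a) *$\operatorname{tr}A_n\le Ch(y_n)+o(1)$.*

(b) *$\operatorname{tr}V_i(t,x)\le Cm_i$ for large $i$, and (V) holds.*

(c) *If $m(k,n]\to\delta$ and $T_k\le t\le T_{n+1}$, then $\mathbb E|Z_{T_k}(t,x)-\mathbb EZ_{T_k}(t,x)|^4\le C\delta^2+o(1)$.*

*Proof.* (a) Let $k=k(n,1)$. An $S$-valued variable with mean $y$ has variance at most $h(y)$. So (2.2) and (5.1)–(5.3) give
$$h(y_n)+o(1)\ge[\![\operatorname{Var}Z_{T_k}]\!]\ge\sum_{i=k}^{n^{--}}v_i\operatorname{tr}[\![\alpha_k]\!]-o(1)\ge\frac{\operatorname{tr}[\![\alpha_k]\!]}{Cw_n}-o(1).$$
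Moreover, $g\le h$ and Jensen's inequality give
$$\operatorname{tr}[\![\alpha_{n^-}-\alpha_k]\!]\le(h(y_n)+o(1))\sum_{k<j\le n}\mu_j\le Cw_n(h(y_n)+o(1)).$$

(b) Restarting at time $r-T_j$ and using (a), we find $\operatorname{tr}\mathsf A_j(r,x)\le C$ for all $r\ge T_j$ and large $j$. Now (5.4) gives $\operatorname{tr}V_i\le Cm_i$.

Let $\|\phi\|_\infty\le N4^{-j}$. By (2.4) and (2.5), the last $T_{j^-}$ units of time contribute at most $CNc_j4^{-j}T_{j^-}=o(1)$ to $\operatorname{Var}X_t(\phi)$. The remaining contribution is the variance of $\sum_x\phi(x)Z_{T_{j^-}}(t,x)$. By convexity it is at most $C\sum_{i=j^-}^nm_i$. This proves (V).

(c) Let $\mathsf N$ be the martingale $r\mapsto Z_{t-r}(t,x)$ on $[0,t-T_k]$. By restarting and (V), the conditional expectation of the remaining increase of $\operatorname{tr}\langle\mathsf N\rangle$ is always at most $C\delta+o(1)$. Integration by parts then gives $\mathbb E(\operatorname{tr}\langle\mathsf N\rangle)^2\le C\delta^2+o(1)$.

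While $t-r\in[T_i,T_{i+1}]$, a local jump of $\mathsf N$ has size at most $C4^{-i}$. A jump caused by level $j$ has size at most $C\min\{1,4^{j-i}\}$. By (2.5),
$$\mathbb E\sum|\Delta\mathsf N|^4\le C\sum_{i=k}^n\frac1{c_i}\Big(\beta16^{-i}+\sum_j4^{-|i-j|}\mu_j\Big)\le C\sum_{i=k}^nm_i^2=o(1).$$
Finally, the Burkholder-Davis-Gundy inequality bounds the fourth moment by $C\,\mathbb E(\operatorname{tr}\langle\mathsf N\rangle)^2+C\,\mathbb E\sum|\Delta\mathsf N|^4$. ∎

### 5.3. A maximum principle

Let $\mathcal K$ be the set of all limit points of $(y_n,A_n)$ as $n\to\infty$, where the standard solution may change with $n$. By Lemma 5.2(a), $\mathcal K$ is compact and
$$\operatorname{tr}A\le Ch(y)\qquad\text{for }(y,A)\in\mathcal K.\tag{5.5}$$
Our goal is to show that $\mathcal K$ lies on the graph of $W$. This says that, at large scales, the activity is determined by the density alone.

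**Proposition 5.3. [Maximum principle]** *Let $\Xi$ be a symmetric matrix and let $\Phi\in C(S)$. Suppose that $(y,A)$ maximises $\Xi:A-\Phi(y)$ over $\mathcal K$, and that $\Phi$ is $C^2$ near $y$. Then*
$$\tfrac12A:\nabla^2\Phi(y)+\gamma\,\Xi:A+\ell\,\Xi:G(y)\ge0.\tag{5.6}$$

*Proof.* Let $\mathsf e=\Xi:A-\Phi(y)$ be the maximum. Choose solutions along a subsequence such that $(y_n,A_n)\to(y,A)$. Fix a small $\delta>0$ and let $k=k(n,\delta)$. Then $k\le n^{--}$ for large $n$, because $m_n\le Cn^{-1/2}$.

**Step 1: activity inherited from lower levels.** By the definition of $\mathcal K$, every standard solution satisfies $\Xi:A_k\le\Phi(y_k)+\mathsf e+o(1)$. Restarting at $(t-T_k,x)$ gives
$$\Xi:\mathsf A_k(t,x)\le\mathbb E\,\Phi(Z_{T_k}(t,x))+\mathsf e+o(1).$$
Apply $[\![\cdot]\!]$. The additional average over a box of level $k^-$ has a negligible effect, so
$$w_k^{-1}\,\Xi:[\![\alpha_{k^-}]\!]\le[\![\mathbb E\,\Phi(Z_{T_k})]\!]+\mathsf e+o(1).\tag{5.7}$$

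**Step 2: activity added between levels $k$ and $n$.** Let $k^-<j\le n^-$, and let $(t,x)$ lie in the box defining $[\![\cdot]\!]$. By (2.2) and (V), $Y_j(t,x)$ has mean $y+o(1)$ and variance at most $C\delta+o(1)$. Continuity of $G$ and (5.1) give
$$w_n^{-1}[\![\alpha_{k^-}]\!]=A-\ell\delta\,G(y)+\delta\varepsilon(\delta)+o(1).\tag{5.8}$$
They also give $w_n^{-1}[\![\alpha_i]\!]=A+O(\delta)+o(1)$ for $k\le i\le n^-$.

**Step 3: the same activity drives the density.** By (5.3), Step 2 and Lemma 5.2(b),
$$[\![\operatorname{Cov}Z_{T_k}]\!]=\sum_{i=k}^{n^{--}}v_i[\![\alpha_i]\!]+o(1)=\delta A+O(\delta^2)+o(1).$$
The mean of $Z_{T_k}$ is $y+o(1)$ throughout the box. For each $\eta>0$, the second-order Taylor remainder of $\Phi$ at $y$ is at most $\eta|y'-y|^2+C_\eta|y'-y|^4$ on all of $S$. So Lemma 5.2(c) gives
$$[\![\mathbb E\,\Phi(Z_{T_k})]\!]=\Phi(y)+\tfrac12\delta\,A:\nabla^2\Phi(y)+\delta\varepsilon(\delta)+o(1).\tag{5.9}$$

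Insert (5.8) and (5.9) into (5.7), and let $n\to\infty$. Since $w_k/w_n\to e^{\gamma\delta}$, we get
$$e^{-\gamma\delta}\big(\Xi:A-\ell\delta\,\Xi:G(y)\big)\le\Xi:A+\tfrac12\delta\,A:\nabla^2\Phi(y)+\delta\varepsilon(\delta).$$
The terms of order $\delta$ give (5.6). ∎

### 5.4. Identification for two types

**The fixed point.** On $(0,1)$, equation (1.4) reads
$$\tfrac12W''+\gamma+\ell G/W=0.\tag{5.10}$$
If $\ell=0$, then $\gamma>0$ and $W=\gamma Q$.

Let $\ell>0$. If $W_1$ and $W_2$ are solutions, then at a positive maximum of $W_1-W_2$ we would have
$$\tfrac12(W_1-W_2)''=\ell G\,(1/W_2-1/W_1)>0,$$
which is impossible. This proves uniqueness.

For existence, note that $G\le Q$. Hence $R_1Q$ is a supersolution, where $R_1>0$ solves $R_1=\gamma+\ell/R_1$. Choose $\varphi\in C^2[0,1]$ with $0<\varphi\le G$ on $(0,1)$, for instance a rapidly convergent sum of bump functions. For small $\eta>0$, the function $\eta\varphi$ is a subsolution lying below $R_1Q$. The method of sub- and supersolutions gives a solution between them on every compact subinterval of $(0,1)$. By (5.10) these solutions have locally bounded second derivatives, and a subsequential limit is the required $W$.

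**The case $\ell>0$.** Suppose that $A-W(y)$ has a positive maximum on $\mathcal K$. By (5.5), it is attained with $y\in(0,1)$. Proposition 5.3 with $\Xi=1$ and $\Phi=W$, together with (5.10), gives
$$\ell G(y)\big(1-A/W(y)\big)\ge0,$$
a contradiction. A positive maximum of $W(y)-A$ is also attained in $(0,1)$. It is excluded in the same way, with $\Xi=-1$ and $\Phi=-W$. Thus $A=W(y)$ on $\mathcal K$.

**The case $\ell=0$.** Apply the same argument to $A-(1+\eta)W(y)$ and to $(1-\eta)W(y)-A$. At a positive maximum of either, $y\in(0,1)$ and (5.6) reads $-\eta\gamma A\ge0$, so $A=0$. It therefore suffices to show that $(y,0)\notin\mathcal K$ for $y\in(0,1)$, and then to let $\eta\downarrow0$.

Suppose that $(y_n,A_n)\to(y,0)$. Since $a<1$, we have $w_n\to0$ and $w_n\sum_{i\le n}v_i\le C$. For fixed large $j$, (5.3) and Lemma 5.2(b) give
$$[\![\operatorname{Var}Z_{T_j}]\!]\le CA_n+C\sum_{i\ge j}i^{-2}+o(1).$$
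By Lemma 4.1, we can fix $j$ so large that $\mu_j>0$ and $[\![\mathbb E\,G(Y_j)]\!]\ge G(y)/2$ for all large $n$. Then $w_nA_n\ge\mu_jG(y)/2$, which contradicts $w_nA_n\to0$.

**Well-posedness.** A solution of the martingale problem for $\frac12W\partial_y^2$ is a continuous martingale in $[0,1]$, so it is absorbed at the endpoints. Since $W$ is continuous and positive on $(0,1)$, its law before absorption is determined by a time change of Brownian motion.

### 5.5. Identification for many types

**The fixed point.** For every symmetric matrix $D$,
$$\tfrac12D:\nabla^2Q=-D.\tag{5.11}$$
Write $W=RQ+U$ and $\mathcal M_\kappa=\kappa-\frac R2Q:\nabla^2$. By (1.5), $R-\gamma=\ell q_0/R>0$, and (1.4) becomes
$$\mathcal M_{R-\gamma}U=\tfrac12U:\nabla^2U+\ell(G-q_0Q).\tag{5.12}$$

Put $\|F\|_*=\sum_{\mathbf n}\binom{|\mathbf n|}2|F_{\mathbf n}|2^{|\mathbf n|}$. We have
$$\mathcal M_\kappa y^{\mathbf n}=\Big(\kappa+R\tbinom{|\mathbf n|}2\Big)y^{\mathbf n}-R\sum_e\tbinom{n_e}2y^{\mathbf n-\mathbf e_e}.$$
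In the norm $\|\cdot\|$, the second term is at most half the first. A Neumann series therefore gives, for every $\kappa>0$,
$$\kappa\|\mathcal M_\kappa^{-1}F\|+R\|\mathcal M_\kappa^{-1}F\|_*\le2\|F\|.$$
Also, $\|U:\nabla^2F\|\le C\|U\|\,\|F\|_*$. For small $\varepsilon_0$, the contraction principle yields a symmetric solution of (5.12) with $\|U\|+\|U\|_*\le C\varepsilon_0$. If $G=q_0Q$, this solution is $U=0$.

**The limit set.** Choose $(y,A)\in\mathcal K$ maximising the Frobenius norm of $D=A-W(y)$. Then $(y,A)$ maximises $\Xi:A-\Phi(y)$ for $\Xi=D$ and $\Phi=D:W$. Subtract equation (1.4), paired with $D$, from (5.6), and use (5.11). This gives
$$0\le\tfrac12D:\nabla^2\Phi(y)+\gamma|D|^2\le(\gamma-R+C\varepsilon_0)\,|D|^2.$$
Hence $D=0$ when $\varepsilon_0$ is small.

**Well-posedness.** The operator $\frac12U:\nabla^2\mathcal M_\kappa^{-1}$ has norm at most $C\varepsilon_0<1$, uniformly in $\kappa>0$. So every polynomial equals $(\kappa-\frac12W:\nabla^2)f$ for a power series $f$ that converges in $C^2(S)$. This determines the Laplace transforms in time of the one-dimensional marginals of any solution. Uniqueness follows from [EK86, Theorem 4.4.2].

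### 5.6. Conclusion of the proof of Theorem 1.3

In both cases we have shown that $A_n-W(y_n)\to0$ uniformly over standard solutions. By restarting,
$$\mathsf A_j(r,x)=\mathbb E\,W(Z_{T_j}(r,x))+o(1),\qquad\text{uniformly in }r\ge T_j\text{ and }x.$$

Let $m(k,n]\to\delta$ and $k\le i\le n^-$. Insert the last display into (5.4) at $(t,x)=(T_n,0)$. By (V), the variables $Z_{T_j}(T_n-s,x')$ that occur have variance at most $C\delta+o(1)$. By (2.2) and Lemma 2.1(c), their means are $y_n+o(1)$, except for a set of $x'$ carrying a fraction $o(1)$ of the weight $p_s(x')^2$. Since $W$ is continuous,
$$V_i(T_n,0)=m_i\big(W(y_n)+\varepsilon(\delta)+o(1)\big).$$
The levels $i>n^-$ contribute $o(1)$, by Lemma 5.2(b). Thus
$$\operatorname{Cov}Z_{T_k}(T_n,0)=\delta W(y_n)+\delta\varepsilon(\delta)+o(1).$$
Taylor's formula and Lemma 5.2(c) now give (O) with $\mathcal L=\frac12W:\nabla^2$. Proposition 4.2 and well-posedness complete the proof. ∎

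## 6. Renormalisation in higher dimensions

Let $d\ge3$ and assume the hypotheses of Theorem 1.4. By Lemma 2.1(a), $m_k\to0$. If $\|\phi\|_2^2\le N2^{-id}$ with $N\ge1$, then (2.5) and Lemma 2.1(a) give
$$T_{i+1}\,\mu_j\Gamma_j(\phi)\le CN\,m_j(2/3)^{|i-j|},\qquad T_{i+1}\|\phi\|_2^2\le CN2^{-i}.\tag{6.1}$$

### 6.1. The variance bound

Let $\|\phi\|_\infty\le N2^{-jd}$. In (2.4), use $\|P_s\phi\|_2^2\le N2^{-jd}$ for $s\le T_j$. For $s\in[T_i,T_{i+1}]$ with $i\ge j$, use $\|P_s\phi\|_2^2\le C2^{-id}$. By (6.1),
$$\operatorname{Var}X_t(\phi)\le CN\tilde m_j+C\sum_{i=j}^n\tilde m_i,\qquad\text{where }\tilde m_i=2^{-i}+\sum_l(2/3)^{|i-l|}m_l .$$
Since $m_l\to0$, this is at most $C\,m(j,n]+o(1)$. Thus (V) holds.

### 6.2. One step

Let $m(k,n]\to\delta$, and write $Z_s=Z_s(T_n,0)$. For a polynomial $f$, define
$$F(\rho,\omega,y_1,y_2,y_3)=\int K(y_2,dy')\int_0^1(1-v)\,(y'-y_3)^{\otimes2}:\nabla^2f\big(y_1+v\rho\omega(y'-y_3)\big)\,dv .$$
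This function is uniformly continuous on $[0,1]^2\times S^3$, and
$$\mathcal Lf(y)=\iint\omega(\sigma,z)^2\,F(\rho,\omega(\sigma,z),y,y,y)\,d\sigma\,dz .$$

Apply Itô's formula to $f(Z_s)$. By (6.1), local resampling contributes $o(1)$. Hence
$$\mathbb Ef(Z_{T_k})-f(y_n)=\sum_jI_j+o(1),$$
where
$$I_j=\mu_j2^{-j(d+2)}\int_{T_k}^{T_n}\sum_{B\in\mathcal B_j}p_s(B)^2\,\mathbb E\,F\big(\rho_j,p_s(B),Z_s,\bar X_{T_n-s}(B),\tilde X_s(B)\big)\,ds .$$
Here $\tilde X_s(B)$ is the average of $X_{T_n-s}$ over $B$ with weights proportional to $p_s$.

Let $r\to\infty$ slowly enough with $n$. By (6.1), the levels outside $(k+r,n-r]$ contribute $o(1)$ in total, and $m(k+r,n-r]\to\delta$.

For the remaining levels, substitute $s=\sigma T_j$ and $B=\lfloor2^jz\rfloor+B_j$. The prefactor becomes $\mu_j/c_j=m_j$. By (6.1) and Lemma 2.1(c), the integral over $(\sigma,z)$ outside a large compact subset of $(0,\infty)\times\mathbb R^d$ is uniformly small.

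On that compact set, $p_s(B)\to\omega(\sigma,z)>0$ uniformly. The last three arguments of $F$ all have the form $X_{T_n-s}(\phi)$ with $\|\phi\|_\infty\le N2^{-jd}$. By (2.2) and (V), each has mean $y_n+o(1)$ and variance at most $C\delta+o(1)$, with $C$ independent of the compact set. Therefore
$$I_j=m_j\big(\mathcal Lf(y_n)+\varepsilon(\delta)+o(1)\big).$$
Summing over $j$ gives (O), and Proposition 4.2 gives the first assertion of Theorem 1.4.

### 6.3. Well-posedness

For the kernels (1.1) we have $\mathcal L=q\,\mathcal L^\Lambda$. Here $\mathcal L^\Lambda$ is the generator of the single-colony Cannings process whose measure $\Lambda$ is the image of $\Lambda_d(d\omega)\,r^2\mathsf R(dr)$ under $(\omega,r)\mapsto\rho\omega r$. An atom at $0$ stands for Fleming-Viot resampling.

The operator $\mathcal L^\Lambda$ preserves the polynomials of degree at most $n$, for each $n$. Its martingale problem therefore determines all moments and is well posed. Since $q$ is bounded away from $0$ and $\infty$, the time change by $\int_0^uq(\mathsf Z(u'))\,du'$ is invertible. It turns each solution for $\mathcal L$ into a solution for $\mathcal L^\Lambda$, from which the original is recovered. This completes the proof of Theorem 1.4. ∎

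## References

[BCGH95] J.-B. Baillon, Ph. Clément, A. Greven and F. den Hollander, On the attracting orbit of a non-linear transformation arising from renormalization of hierarchically interacting diffusions I, *Canad. J. Math.* 47 (1995).

[BEV10] N. H. Barton, A. M. Etheridge and A. Véber, A new model for evolution in a spatial continuum, *Electron. J. Probab.* 15 (2010).

[BEV13] N. Berestycki, A. M. Etheridge and A. Véber, Large scale behaviour of the spatial Λ-Fleming-Viot process, *Ann. Inst. Henri Poincaré Probab. Stat.* 49 (2013).

[BGT87] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[BP88] G. Barles and B. Perthame, Exit time problems in optimal control and vanishing viscosity method, *SIAM J. Control Optim.* 26 (1988).

[CD26] B. Castillo and A. Dunlap, Two-dimensional semilinear stochastic heat equations with critical long-range correlations, arXiv:2610.26249.

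[CFG96] J. T. Cox, K. Fleischmann and A. Greven, Comparison of interacting diffusions and an application to their ergodic theory, *Probab. Theory Related Fields* 105 (1996).

[CG86] J. T. Cox and D. Griffeath, Diffusive clustering in the two dimensional voter model, *Ann. Probab.* 14 (1986).

[DGr23] A. Dunlap and C. Graham, Renormalization flow for the 2D nonlinear stochastic heat equation: pointwise statistics and universality, arXiv:2308.11850.

[DGu22] A. Dunlap and Y. Gu, A forward-backward SDE from the 2D nonlinear stochastic heat equation, *Ann. Probab.* 50 (2022).

[DHL25] A. Dunlap, M. Hairer and X.-M. Li, A critical stochastic heat equation with long-range noise, arXiv:2509.23790.

[DM95] D. A. Dawson and P. March, Resolvent estimates for Fleming-Viot operators and uniqueness of solutions to related martingale problems, *J. Funct. Anal.* 132 (1995).

[EK86] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

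[FG94] K. Fleischmann and A. Greven, Diffusive clustering in an infinite system of hierarchically interacting diffusions, *Probab. Theory Related Fields* 98 (1994).

[FS06] K. Fleischmann and J. M. Swart, Renormalization analysis of catalytic Wright-Fisher diffusions, *Electron. J. Probab.* 11 (2006).

[GH26] A. Greven and F. den Hollander, Continuum hierarchical Cannings process, Parts I and II, arXiv:2611.12641 and arXiv:2611.17017.

[GHKK14] A. Greven, F. den Hollander, S. Kliem and A. Klimovsky, Renormalisation of hierarchically interacting Cannings processes, *ALEA* 11 (2014), arXiv:1209.1856.

[S00] J. M. Swart, Clustering of linearly interacting diffusions and universality of their long-time limit distribution, *Probab. Theory Related Fields* 118 (2000).
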